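\documentclass[12pt,fleqn]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{Ops}[theorem]{Polynomials and translations}
\newtheorem{GQ}[theorem]{Generalized quasiorders}
\newtheorem{JT}[theorem]{J\'onsson and near-unanimity operations}
\newtheorem{TCT}[theorem]{Neighborhoods}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Quord}{Quord}
\DeclareMathOperator{\gQuord}{gQuord}
\DeclareMathOperator{\Qg}{Qg}
\DeclareMathOperator{\pr}{pr}
\newcommand{\id}{\mathsf{id}}
\newcommand{\trl}{\mathsf{trl}}
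\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathrm P}
\let\rho=\varrho
\let\phi=\varphi

\title{Generalized quasiorders and\\ congruence distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all generalized quasiorders of a finite algebra in a congruence distributive variety. Each is a conjunction of binary compatible quasiorders, and the $m$-ary ones correspond to the metrics on $m$ points with values in the quasiorder lattice. Among locally finite congruence modular varieties this property characterizes distributivity. We then settle the question of Jakub\'ikov\'a-Studenovsk\'a, P\"oschel and Radeleczki whether $\gQuord$-complete varieties are congruence distributive, as affine complete varieties are. The locally finite modular ones are distributive, and we characterize them effectively. Neither hypothesis can be omitted. A three-element algebra generates a $\gQuord$-complete variety which is not modular and is residually large, and the vector spaces over a noncommutative division ring form a $\gQuord$-complete variety. We also disprove a conjecture of the same authors on bounded partial orders.
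\end{abstract}

\section*{Introduction}

Whether an operation preserves a quasiorder can be tested one variable at a time. Jakub\'ikov\'a-Studenovsk\'a, P\"oschel and Radeleczki \cite{JPR} found a class of relations of arbitrary arity with the same feature, the \emph{generalized quasiorders}. They called an algebra \emph{$\gQuord$-complete} if each operation preserving its generalized quasiorders is a polynomial. For a finite algebra this says that a function which is a polynomial in each variable separately is a polynomial. Every affine complete algebra has this property.

Two questions of \cite[Section~6]{JPR} concern the reach of the new notions. \textsl{When do generalized quasiorders carry no more information than quasiorders?} And, since affine complete varieties are congruence distributive by the theorem of Kaarli and McKenzie \cite{KM}: \textsl{Is every $\gQuord$-complete variety congruence distributive?}

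Concerning the first question, the invariant generalized quasiorders were described in \cite{JPR2} for the maximal clones of equivalence relations and of lattice orders. We describe them for every finite algebra in a congruence distributive variety. They are exactly the conjunctions of compatible binary quasiorders (Theorem~\ref{main} and Corollary~\ref{metric}). In particular this covers all finite lattices with arbitrary additional operations. Within the locally finite modular varieties the description holds precisely in the distributive ones (Theorem~\ref{converse}).

The reason is a localization theorem (Theorem~\ref{ideal}): in the distributive case generalized quasiorders are controlled by two-element polynomial retracts. For congruences this is a basic fact of tame congruence theory \cite{HM}, and for binary quasiorders it is due to Gyenizse and Mar\'oti \cite{GM,Gy}. For arbitrary compatible relations it is false. By Kearnes and Li \cite{KL}, the irreducible retracts in a finitely generated variety have bounded size only if the variety is $3$-permutable and has a near-unanimity term.

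The answer to the second question is negative, even for a variety generated by a three-element algebra (Theorem~\ref{three}). This variety is also residually large, whereas affine complete varieties are residually finite \cite{KM}. A second counterexample is congruence permutable (Theorem~\ref{skew}). The first is not modular and the second is not locally finite. Every counterexample has one of these two defects: a locally finite modular $\gQuord$-complete variety even has a near-unanimity term, and these varieties can be recognized by an algorithm (Theorem~\ref{modular} and Corollary~\ref{decide}). This extends results of Kaarli \cite{Ka} and of Kaarli and Pixley \cite{KP2} on affine complete varieties.

Notation and quoted results are collected in \textsl{Section~\ref{prelim}}. The localization theorem is proved in \textsl{Section~\ref{secI}} and applied to generalized quasiorders in \textsl{Section~\ref{secG}}, which also contains a counterexample to a conjecture from \cite{JPR2}. \textsl{Section~\ref{secM}} treats the modular $\gQuord$-complete varieties and \textsl{Section~\ref{secN}} the non-distributive ones. \textsl{Section~\ref{secC}} lists what remains open.

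\section{Preliminaries}\label{prelim}

Algebras are nonempty and may be infinite unless stated otherwise. We use the same letter for an algebra and its base set. Operations and relations are finitary, and operations act on tuples componentwise. Items of \cite{JPR} are numbered as in the arXiv version of July 2023.

\begin{Ops}
For a set $Q$ of relations, $\Pol Q$ and $\End Q$ denote the operations and the unary operations preserving $Q$. The clone of polynomial operations of an algebra $A$ is $\PP(A)$, and its unary part is $\PP_1(A)$. A \emph{translation} of an operation $f$ arises by fixing all arguments but one, and $\trl(f)$ is the set of these mappings. The \emph{diagonal} of $f$ is $x\mapsto f(x,\dots,x)$. For $M\subseteq A^A$ let $M^*:=\{f\mid \trl(f)\subseteq M\}$.

The compatible quasiorders of $A$ form a lattice $\Quord A$. The least one containing $(a,b)$ is denoted by $\Qg(a,b)$. It is the transitive closure of $\{(g(a),g(b))\mid g\in\PP_1(A)\}$.
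\end{Ops}

\begin{GQ}\label{GQ}
A relation $\rho\subseteq A^m$ is a \emph{generalized quasiorder} if it contains all constant tuples and is \emph{transitive}: it contains the diagonal of each $m\times m$-matrix whose rows and columns lie in $\rho$. The set of compatible generalized quasiorders of an algebra $A$ is $\gQuord A$, and its $m$-ary part is $\gQuord^{(m)}A$. For such a relation $\rho$ we have the following, by \cite[3.6, 3.7]{JPR}. The proofs given there do not use finiteness of $A$.
\begin{itemize}
\item[(G1)] If all axis-parallel lines of an $m\times\dots\times m$-array lie in $\rho$, then so does its diagonal.
\item[(G2)] An operation preserves $\rho$ if and only if all its translations do.
\end{itemize}
For finite $A$, a monoid $M\le A^A$ is \emph{u-closed} if $M^*$ is a clone. By \cite[3.9, 4.2]{JPR}:
\begin{itemize}
\item[(G3)] $M$ is u-closed if and only if it contains the constants and the diagonal of every binary $f\in M^*$. The least u-closed monoid $\overline M$ containing $M$ is $\End\gQuord(A,M)$.
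\end{itemize}
\end{GQ}

\begin{definition}
An algebra $A$ is \emph{affine complete}, \emph{$\Quord$-complete} or \emph{$\gQuord$-complete} if $\PP(A)$ equals $\Pol\Con A$, $\Pol\Quord A$ or $\Pol\gQuord A$, respectively. Each property implies the next. A variety has one of these properties if all its members, finite or infinite, have it.
\end{definition}

\begin{JT}\label{JT}
Ternary operations $d_0,\dots,d_n$ are \emph{J\'onsson operations} if $d_0(x,y,z)=x$, $d_n(x,y,z)=z$, $d_i(x,y,x)=x$ for all $i$, and
\begin{align*}
d_i(x,x,z)&=d_{i+1}(x,x,z)\quad\text{for even } i,\\
d_i(x,z,z)&=d_{i+1}(x,z,z)\quad\text{for odd } i.
\end{align*}
A variety is congruence distributive if and only if it has J\'onsson terms. If such a variety is generated by a finite algebra $A$, its subdirectly irreducible members are homomorphic images of subalgebras of $A$ \cite{Jo}.

A \emph{near-unanimity operation} has arity at least $3$ and returns $x$ whenever all but at most one of its arguments equal $x$. A near-unanimity term implies congruence distributivity. We also use the following results.
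\begin{itemize}
\item[(N1)] In a variety with a $(k+1)$-ary near-unanimity term, a subalgebra of a finite product contains every tuple whose projections onto $k$ coordinates lie in its corresponding projections. A clone on a finite set $B$ with such an operation is generated by its members of arity at most $\max(k+1,|B|^k)$ \cite{BP}.
\item[(N2)] If $Q$ is a finite set of relations on a finite set and $\Pol Q$ contains J\'onsson operations, then it contains a near-unanimity operation \cite{Ba}.
\item[(N3)] In a locally finite congruence distributive variety all lattices $\Quord A$ are distributive \cite{GM}.
\end{itemize}
\end{JT}

\begin{TCT}\label{TCT}
Let $A$ be finite. A \emph{neighborhood} is the range $U=e(A)$ of some $e\in\PP_1(A)$ with $e^2=e$. The induced algebra $A|_U$ has as operations the restrictions of those polynomials which map $U$ into itself. If $A$ has J\'onsson polynomials $d_i$, then $A|_U$ has the J\'onsson operations $ed_i$. We need these facts from \cite{HM} (Chapters 2 and 4, Theorems 8.5 and 8.6).
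\begin{itemize}
\item[(T1)] Every congruence of $A|_U$ is the restriction of a congruence of $A$.
\item[(T2)] Let $A$ have J\'onsson polynomials. For every cover $\alpha\prec\beta$ in $\Con A$ there is a two-element neighborhood $\{0,1\}$ with $(0,1)\in\beta\setminus\alpha$. Every two-element neighborhood carries both lattice operations as induced operations.
\item[(T3)] A locally finite variety which is congruence modular but not distributive has a finite member with a minimal set $U$ of type $\mathbf 2$ and empty tail. This $U$ is a neighborhood with at least two elements, and all prime quotients of the induced algebra have type $\mathbf 2$.
\item[(T4)] A finite simple algebra of type $\mathbf 2$ has a neighborhood whose induced algebra is polynomially equivalent to a one-dimensional vector space.
\end{itemize}
\end{TCT}

\section{u-ideals and two-element neighborhoods}\label{secI}

Throughout this section $A$ is a finite algebra with J\'onsson polynomials $d_0,\dots,d_n$, and $M:=\PP_1(A)$. We regard all polynomials as basic operations, so $A$ generates a congruence distributive variety. The inverse of a permutation in $M$ is a power of it and hence belongs to $M$.

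\begin{definition}
A subset $I\subseteq M$ is a \emph{u-ideal} if $MIM\subseteq I$ and $I$ contains the diagonal of every $s\in\PP(A)$ with $\trl(s)\subseteq I$.
\end{definition}

We shall show that the two-element neighborhoods generate $M$ as a u-ideal. The main step writes the identity as a binary polynomial in which the second variable acts only through a two-valued switch.

\begin{lemma}\label{switch}
Let $|A|\ge2$ and $c\in A$. There are a binary polynomial $u$ and a mapping $p\in M$ with at most two values such that $u(x,p(x))=x$ for all $x\in A$, while $x\mapsto u(x,p(c))$ is not a permutation.
\end{lemma}

\begin{proof}
Let
\[
M_c:=\{g\in M\mid (g(b),b)\in\Qg(c,b)\text{ for all }b\in A\}.
\]
This is a monoid: for $g,k\in M_c$, the quasiorder $\Qg(c,b)$ contains $(gk(b),g(b))$ and $(g(b),b)$. It also contains the constant mapping with value $c$. Write $g\equiv_\alpha\id$ if $(g(x),x)\in\alpha$ for all $x$. Choose $\alpha\in\Con A$ minimal such that there is a non-permutation $h_0\in M_c$ with $h_0\equiv_\alpha\id$.

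Call two mappings \emph{linked} if they have the form $u(\cdot,0)$ and $u(\cdot,1)$, where $u$ is a binary polynomial and $\{0,1\}$ is a two-element neighborhood with $(0,1)\in\alpha$.

(a) \textsl{The mappings $\id$ and $h_0$ are joined by a chain of links in $M$.} By (T2), $\alpha$ is generated by the pairs $(0,1)$ just described. Consider $M$ as a subalgebra of $A^A$, and let $\Theta\in\Con M$ be generated by the corresponding pairs of constant mappings. Evaluation at $b\in A$ is a homomorphism of $M$ onto $A$. If $\eta_b$ is its kernel, then $\Theta\vee\eta_b$ is the preimage of $\alpha$. The $\eta_b$ intersect trivially, so distributivity gives
\[
\Theta=\bigwedge_{b\in A}(\Theta\vee\eta_b)\ni(\id,h_0).
\]
A unary polynomial of the algebra $M$ sends the constant mapping with value $z$ to $u(\cdot,z)$, for a fixed binary polynomial $u$ of $A$. So Mal'cev's description of generated congruences yields a chain of links $\id=k_0,k_1,\dots,k_\ell=h_0$.

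(b) \textsl{The identity is linked to a non-permutation in $M_c$.} Put
\[
k_{ij}(x):=d_i(x,k_j(x),h_0(x)).
\]
Since $d_i(b,k_j(b),b)=b$ and $(h_0(b),b)\in\Qg(c,b)$, we have $k_{ij}\in M_c$. The mappings $k_{ij}$ and $k_{i,j+1}$ are linked. By the J\'onsson identities these chains, for $i=0,\dots,n$, fit together to a chain from $\id$ to $h_0$ within $M_c$. One of its links joins a permutation $\pi$ to a non-permutation. Compose this link with $\pi^{-1}\in M_c$ and interchange the names $0,1$ if necessary. We obtain a neighborhood $\{0,1\}=e(A)$ with $(0,1)\in\alpha$ and a polynomial $u$ such that
\[
u(x,0)=x,\qquad h:=u(\cdot,1)\in M_c\text{ is not a permutation.}
\]
In particular $h\equiv_\alpha\id$.

(c) \textsl{Construction of $p$.} The relation
\[
\eta:=\{(a,a')\mid eg(a)=eg(a')\text{ for all }g\in M\}
\]
is a congruence not containing $(0,1)$. Thus $\alpha\wedge\eta<\alpha$. Let $X:=\{b\mid (b,h(b))\notin\eta\}$.

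Let $b\in X$ and choose $g\in M$ with $eg(b)\ne eg(h(b))$. Then $\sigma(y):=eg(u(b,y))$ permutes $\{0,1\}$. Hence $q:=\sigma eg$ has range $\{0,1\}$ and satisfies
\[
q(b)=\sigma^2(0)=0,\qquad q(h(b))=\sigma^2(1)=1.
\]
As $h\in M_c$, there is a chain from $h(b)$ to $b$ whose steps have the form $(g'(c),g'(b))$ with $g'\in M$. After applying $q$, one step leads from $1$ to $0$. This gives $p_b=qg'\colon A\to\{0,1\}$ with $p_b(c)=1$ and $p_b(b)=0$.

Let $p$ be the meet of the $p_b$ $(b\in X)$ with respect to $0<1$; for $X=\emptyset$ let $p$ be the constant $1$. Then $p\in M$ by (T2), $p(c)=1$, and $p$ vanishes on $X$.

The mapping $k(x):=u(x,p(x))$ satisfies $k(x)\in\{x,h(x)\}$ for every $x$, so $k\in M_c$. It fixes the elements of $X$, and therefore $k\equiv_{\alpha\wedge\eta}\id$. By the minimality of $\alpha$, it is a permutation. Now $k^{-1}u$ and $p$ have the required properties, since $k^{-1}u(x,p(c))=k^{-1}h(x)$.
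\end{proof}

\begin{theorem}\label{ideal}
If a u-ideal $I$ contains every idempotent $e\in M$ with $|e(A)|\le2$, then $I=M$.
\end{theorem}

\begin{proof}
We use induction on $|A|$. For $|A|\le2$ the hypothesis gives $\id\in I$. Let $|A|\ge3$.

Let $e\in M$ be an idempotent with $U:=e(A)\ne A$. The set
\[
\{g\in\PP_1(A|_U)\mid ge\in I\}
\]
is a u-ideal of $A|_U$. Indeed, if $s$ is a polynomial of $A|_U$, the translations of $s(e(x_1),\dots,e(x_r))$ are the mappings $ge$ with $g\in\trl(s)$. This u-ideal satisfies the hypothesis of the theorem, so by induction it contains the identity of $U$. Thus $e\in I$.

It follows that every product of $\ell:=|M|+1$ non-permutations from $M$ lies in $I$. For two of its initial subproducts coincide, say $v=vw$, where $w$ is a non-permutation. Then $v=vw^j$ for an idempotent power $w^j$, and $w^j\in I$.

Suppose that $I\ne M$, so $I$ contains no permutation. We claim:
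\begin{itemize}
\item[$(*)$] If the diagonal of a polynomial is a permutation, then so is one of its translations.
\end{itemize}
Let $s$ be a counterexample. Substitute copies of $s$ with disjoint sets of variables into $s$, and continue to depth $\ell$. The resulting polynomial has a permutation as its diagonal. Each of its translations is a product of $\ell$ translations of $s$ and so lies in $I$. Hence $I$ contains a permutation, a contradiction. This proves $(*)$.

Let $A=\{c_1,\dots,c_r\}$, and take $u_i,p_i$ for $c_i$ from Lemma~\ref{switch}. Define
\begin{align*}
w(x,y_1,\dots,y_r)&:=u_r(\cdots u_2(u_1(x,p_1(y_1)),p_2(y_2))\cdots,p_r(y_r)),\\
s(x,y)&:=w(x,y,\dots,y).
\end{align*}
Then $s(x,x)=x$. The translation $s(\cdot,c_i)$ is a product with the factor $u_i(\cdot,p_i(c_i))$, so it is not a permutation. The translation $s(a,\cdot)$ is the diagonal of $w(a,y_1,\dots,y_r)$. Every translation of the latter polynomial has at most two values, and $|A|\ge3$. By $(*)$, the mapping $s(a,\cdot)$ is not a permutation either. Thus $s$ violates $(*)$, and we conclude that $I=M$.
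\end{proof}

\section{Generalized quasiorders in distributive varieties}\label{secG}

\begin{notation}
For $\rho\in\gQuord^{(m)}A$ let $\theta_{ij}(\rho)\in\Quord A$ be the transitive closure of $\pr_{ij}\rho:=\{(r_i,r_j)\mid r\in\rho\}$. Put
\[
\widehat\rho:=\{r\in A^m\mid (r_i,r_j)\in\theta_{ij}(\rho)\text{ for all }i,j\}.
\]
Thus $\widehat\rho$ is the least conjunction of compatible quasiorders containing $\rho$. Every conjunction of quasiorders $\theta_{ij}$ is a generalized quasiorder, because a matrix with rows and columns in it satisfies $a_{ii}\mathrel{\theta_{ij}}a_{ij}\mathrel{\theta_{ij}}a_{jj}$.
\end{notation}

\begin{theorem}\label{main}
Let $A$ be a locally finite algebra in a congruence distributive variety. Then $\rho=\widehat\rho$ for every $\rho\in\gQuord A$. Thus the generalized quasiorders of $A$ are exactly the conjunctions of its compatible quasiorders.
\end{theorem}

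\begin{proof}
First let $A$ be finite, and put
\[
I:=\{g\in\PP_1(A)\mid g(\widehat\rho)\subseteq\rho\}.
\]
This is an ideal, since polynomials preserve both $\rho$ and $\widehat\rho$. Let $s$ be an $n$-ary polynomial with $\trl(s)\subseteq I$, and let $r\in\widehat\rho$. Every line of the array $(s(r_{i_1},\dots,r_{i_n}))$ has the form $g(r)$ with $g\in\trl(s)$. By (G1) its diagonal lies in $\rho$. So $I$ is a u-ideal, and it clearly contains the constants.

Let $e$ be an idempotent with range $\{0,1\}$ and let $r\in e(\widehat\rho)\subseteq\widehat\rho$. We show that $r\in\rho$, and may assume that $r$ is not constant. If $r_i=0$ and $r_j=1$, there is a chain from $0$ to $1$ with steps in $\pr_{ij}\rho$. After applying $e$, one step leads from $0$ to $1$. So there is a tuple $t^{ij}\in\rho\cap\{0,1\}^m$ with $t^{ij}_i=0$ and $t^{ij}_j=1$. By (T2),
\[
r=\bigvee_{j:\,r_j=1}\ \bigwedge_{i:\,r_i=0}t^{ij}\in\rho .
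\]
Hence $e\in I$. Theorem~\ref{ideal} gives $\id\in I$, that is, $\widehat\rho\subseteq\rho$.

Now let $A$ be locally finite. The membership $r\in\widehat\rho$ is witnessed by finitely many tuples of $\rho$. Their entries and those of $r$ generate a finite subalgebra $B$, and the finite case applies to $\rho\cap B^m\in\gQuord B$.
\end{proof}

\begin{corollary}\label{closure}
For $A$ as in Theorem~\ref{main} we have $\Pol\gQuord A=\Pol\Quord A$. In particular, $A$ is $\gQuord$-complete if and only if it is $\Quord$-complete. If $A$ is finite, then $\overline{\PP_1(A)}=\End\Quord A$.\qed
\end{corollary}

We can also say which families of quasiorders occur. They are generalized metrics of the kind studied in \cite{JMP}. Call a matrix $(\theta_{ij})$ over $\Quord A$ a \emph{metric} if each $\theta_{ii}$ is the equality relation, $\theta_{ji}=\theta_{ij}^{-1}$, and $\theta_{ik}\le\theta_{ij}\vee\theta_{jk}$.

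\begin{corollary}\label{metric}
Let $A$ be a finite algebra in a congruence distributive variety. Then $\rho\mapsto(\theta_{ij}(\rho))$ is an order isomorphism from $\gQuord^{(m)}A$ onto the set of $m\times m$ metrics, ordered entrywise.
\end{corollary}

\begin{proof}
The matrix $(\theta_{ij}(\rho))$ is a metric, and by Theorem~\ref{main} the mapping is an order embedding. Given a metric $(\theta_{ij})$, let $\rho$ be the conjunction of the $\theta_{ij}$. Then $\theta_{ij}(\rho)\subseteq\theta_{ij}$. The mappings $g\in\PP_1(A)$ with $g(\theta_{ij})\subseteq\theta_{ij}(\rho)$ for all $i,j$ form a u-ideal, because each $\theta_{ij}(\rho)$ is transitive. By Theorem~\ref{ideal} it suffices to show that $(0,1)\in\theta_{ij}$ implies $(0,1)\in\theta_{ij}(\rho)$ whenever $\{0,1\}=e(A)$ is a neighborhood.

Put $r_l:=1$ if $(0,1)\in\theta_{il}$, and $r_l:=0$ otherwise. Then $r_i=0$ and $r_j=1$. Suppose $r_k=0$ and $r_l=1$. Then $(0,1)\in\theta_{ik}\vee\theta_{kl}$. Applying $e$ to a connecting chain gives $(0,1)\in\theta_{ik}\cup\theta_{kl}$. So $(0,1)\in\theta_{kl}$ and $(1,0)\in\theta_{lk}$. Thus $r\in\rho$, as required.
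\end{proof}

Next we show that distributivity cannot be weakened to modularity.

\begin{lemma}\label{line}
Let $\cV$ be locally finite and congruence modular, but not distributive. Then some finite $B\in\cV$ has a neighborhood $N$ such that $B|_N$ is polynomially equivalent to a one-dimensional vector space over a finite field.
\end{lemma}

\begin{proof}
Take $A\in\cV$ and $U$ from (T3). By (T1), a maximal congruence of $A|_U$ is the restriction of some $\gamma\in\Con A$. In $B:=A/\gamma$ the image of $U$ is a neighborhood, and its induced algebra is simple of type $\mathbf 2$. Now use (T4), noting that a neighborhood of a neighborhood is a neighborhood.
\end{proof}

\begin{theorem}\label{converse}
A locally finite congruence modular variety is congruence distributive if and only if $\rho=\widehat\rho$ for all generalized quasiorders $\rho$ of its finite members.
\end{theorem}

\begin{proof}
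One direction is Theorem~\ref{main}. For the other take $B$ and $N=e(B)$ from Lemma~\ref{line}, and identify $N$ with the field $K$. On $K^2$ consider the linear mappings
\[
L_1=0,\quad L_2=\id,\quad L_3(x,y)=(y,0),\quad L_4(x,y)=(0,x),
\]
and let $\rho_0:=\{(c+L_iv)_{i=1}^4\mid c,v\in K^2\}$.

Let $(a_{ij})$ have rows and columns in $\rho_0$, and put $w_{ij}:=a_{ij}-a_{i1}-a_{1j}+a_{11}$. Then $w_{ij}=L_jw_{i2}=L_iw_{2j}$, whence $L_3L_4w_{22}=L_4L_3w_{22}$. Since $L_3L_4-L_4L_3$ is invertible, all $w_{ij}$ vanish. So $a_{ii}=a_{i1}+a_{1i}-a_{11}$, and $\rho_0$ is transitive.

Let $D\le B^2$ be generated by $N^2$ and the pairs $(b,b)$, $b\in B$. Acting componentwise, $e$ is a polynomial of $D$ with range $N^2$. Each element of $D$ is the value of a polynomial of $B$ applied componentwise to elements of $N^2$. Hence for $g\in\PP_1(D)$ the restriction of $eg$ to $N^2$ has the form $x\mapsto\lambda x+c$ with $\lambda\in K$, and it preserves $\rho_0$. The relation
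\[
\rho:=\{r\in D^4\mid eg(r)\in\rho_0\text{ for all }g\in\PP_1(D)\}
\]
is reflexive, transitive and preserved by $\PP_1(D)$. So $\rho\in\gQuord D$ by (G2), and $\rho\cap(N^2)^4=\rho_0$.

For $j\ne2$ the mapping $L_2-L_j$ is invertible, so $\pr_{2j}\rho_0=K^2\times K^2$. Therefore $(0,v,0,0)\in\widehat\rho$ for every $v\in K^2$. For $v\ne0$ this tuple is not in $\rho_0$, hence not in $\rho$.
\end{proof}

It is conjectured in \cite{JPR2} that for a bounded partial order $\le$, every generalized quasiorder invariant under $\Pol(\le)$ is a conjunction of formulas $x_i\le x_j$. The only compatible quasiorders here are $\le$, its inverse and the two trivial ones. So Theorem~\ref{main} proves the conjecture whenever $\Pol(\le)$ contains J\'onsson operations. In general it is false.

\begin{example}\label{poset}
Let $Q$ be the six-element crown. Every idempotent monotone operation on $Q$ is a projection \cite{DR}. Let $P$ be the ordinal sum
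\[
\{0\}\oplus\{a,a'\}\oplus Q\oplus\{b,b'\}\oplus\{1\},
\]
where $\{a,a'\}$ and $\{b,b'\}$ are antichains.

The monotone operations on $P$ satisfy $(*)$ from the proof of Theorem~\ref{ideal}. To see this, it suffices to consider a monotone $s$ with diagonal $\id$. It preserves $Q$, the set of elements above $a,a'$ and below $b,b'$. So it acts on $Q$ as a projection, say the first. For $c\in Q$ the translation $g(x):=s(x,c,\dots,c)$ fixes $Q$ pointwise. The element $g(a)$ lies above $s(a,\dots,a)=a$ and below all of $Q$, so $g(a)=a$. In the same way $g$ fixes $a',b,b'$, and then also $0$ and $1$.

Let $\rho\subseteq P^P$ consist of the monotone non-permutations, regarded as $12$-tuples. It is reflexive, and it is transitive by $(*)$. It is invariant under each monotone $f$: for $g_1,\dots,g_n\in\rho$, apply $(*)$ to $f(g_1(x_1),\dots,g_n(x_n))$. As $\rho$ contains all monotone mappings into $\{0,1\}$, an inequality $x_p\le x_q$ holds throughout $\rho$ only if $p\le q$. The identity mapping satisfies all these inequalities but does not belong to $\rho$.
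\end{example}

\section{Modular $\boldsymbol{\gQuord}$-complete varieties}\label{secM}

The characterization below is modeled on the theory of locally finite affine complete varieties \cite{Ka,KP}. Theorem~\ref{main} is what reduces it to binary relations.

\begin{lemma}\label{sub}
Let $\cV$ be locally finite, congruence distributive and $\Quord$-complete. If $B\in\cV$ is finite and $B_0\le B$, then $B$ lies in the variety generated by $B_0$.
\end{lemma}

\begin{proof}
Let $g,h\in\PP_1(B)$ have all their parameters in $B_0$ and agree on $B_0$. We first show that $g=h$.

Let $E_n\le B^{\mathbb N}$ consist of the sequences which from position $n$ on are constant with a value in $B_0$. Thus $E_n\cong B^n\times B_0$. Put $E:=\bigcup_nE_n$. Let $f\colon E\to E$ act as $g$ in the even coordinates and as $h$ in the odd ones. It maps each $E_n$ into itself.

Let $\theta\in\Quord E_n$, and let $\eta_0,\dots,\eta_n$ be the kernels of the projections of $B^n\times B_0$. Modulo each $\eta_i$ the mapping $f$ agrees with a polynomial of $E_n$, so it preserves $\theta\vee\eta_i$. By (N3) we have $\theta=\bigwedge_i(\theta\vee\eta_i)$, so $f$ preserves $\theta$. Consequently $f$ preserves $\Quord E$ and is a polynomial of $E$. Its parameters lie in some $E_n$. So it acts by the same mapping of $B$ in all coordinates from $n$ on, which means that $g=h$.

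Suppose now that $B$ is generated by $B_0$ and one element $b$. For polynomials $g$ with parameters in $B_0$, the rule $g|_{B_0}\mapsto g(b)$ is well defined by what we have just shown. It is a homomorphism from $\PP_1(B_0)\le B_0^{B_0}$ onto $B$. The general case follows by adjoining one element at a time.
\end{proof}

\begin{theorem}\label{modular}
For a locally finite congruence modular variety $\cV$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\cV$ is $\gQuord$-complete,
\item[\rm(ii)] $\cV$ is $\Quord$-complete,
\item[\rm(iii)] $\cV$ is generated by a finite algebra without proper subalgebras, it has a $(k+1)$-ary near-unanimity term for some $k$, and every subdirect product of at most $k$ subdirectly irreducible members of $\cV$ is $\Quord$-complete.
\end{itemize}
Moreover, $\cV$ is congruence distributive as soon as its finite members are $\gQuord$-complete.
\end{theorem}

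\begin{proof}
We begin with the last assertion. If $\cV$ is not distributive, take $B$ and $N=e(B)$ from Lemma~\ref{line} and identify $N$ with the field. All translations of $f(x,y):=e(x)\cdot e(y)$ are polynomials of $B$, so $f\in\Pol\gQuord B$ by (G2). But $f$ is not a polynomial, since its restriction to $N$ is not affine.

Hence (i)$\Rightarrow$(ii) follows from Corollary~\ref{closure}, and (ii)$\Rightarrow$(i) is trivial.

(ii)$\Rightarrow$(iii): We know that $\cV$ is distributive. Let $F$ be the free algebra of $\cV$ on one generator $z$, and let $A$ be a minimal subalgebra of $F$. Each finitely generated free algebra of $\cV$ contains a copy of $A$. By Lemma~\ref{sub}, $A$ generates $\cV$.

The clone $\PP(F)=\Pol\Quord F$ contains a near-unanimity operation by (N2). It has the form $w(x_0,\dots,x_k,z)$ for some term $w$. For every $a\in A$ the homomorphism $F\to A$ with $z\mapsto a$ is surjective, so $w(x_0,\dots,x_k,a)$ is a near-unanimity operation on $A$. Therefore $w(x_0,\dots,x_k,x_0)$ is a near-unanimity term of $A$, and hence of $\cV$. The remaining condition in (iii) is part of (ii).

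(iii)$\Rightarrow$(ii): By \ref{JT} the subdirectly irreducible members of $\cV$ are homomorphic images of the generating algebra. So there are finitely many up to isomorphism, and they are finite and have no proper subalgebras. Let $B\in\cV$ be nontrivial, and let $H$ be the set of all homomorphisms from $B$ to these algebras. The members of $H$ are surjective and separate the points of $B$. With the topology of pointwise convergence, $H$ is compact.

Let $f\in\Pol\Quord B$ be $n$-ary. Fix a finite subalgebra $B_0\le B$ and put $X:=B_0^n$. Say that a polynomial $p$ is \emph{correct} at $(x,\phi)\in X\times H$ if $\phi p(x)=\phi f(x)$.

Given $k$ points $(x_j,\phi_j)$, put $\theta:=\bigcap_j\ker\phi_j$. The operation induced by $f$ on $B/\theta$ preserves all compatible quasiorders, so it is a polynomial by (iii). Hence some polynomial of $B$ is correct at all $k$ points. Correctness is an open condition. By compactness of $(X\times H)^k$, finitely many polynomials $p_1,\dots,p_r$ suffice for all choices of $k$ points.

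Regard $f,p_1,\dots,p_r$ as tuples indexed by $X\times H$. Together they have only finitely many different coordinates, so (N1) applies. It shows that some term in $p_1,\dots,p_r$ is correct everywhere. This is a polynomial $p$ which agrees with $f$ on $B_0^n$. Every $\phi\in H$ maps $B_0$ onto $\phi(B)$, and both $p$ and $f$ preserve $\ker\phi$. Thus $\phi p=\phi f$ for all $\phi\in H$, and $f=p$.
\end{proof}

\begin{corollary}\label{decide}
There is an algorithm which, for a finite algebra of finite signature in a congruence modular variety, decides whether it generates a $\gQuord$-complete variety.
\end{corollary}

\begin{proof}
The existence of a near-unanimity term is decidable \cite{Ma}, and if one exists it can be found by search. By Lemma~\ref{sub} the algebra must generate the same variety as a minimal subalgebra $A$ of it, and this is decidable. It remains to test the finitely many subdirect products $B$ of at most $k$ subdirectly irreducible quotients of $A$. By (N1), $\Pol\Quord B$ is generated by its members of arity at most $\max(k+1,|B|^k)$. For each of these one can decide whether it is a polynomial.
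\end{proof}

The arithmetical case, also raised in \cite[Section~6]{JPR}, yields nothing beyond affine completeness.

\begin{corollary}
Let $\cV$ be arithmetical, or locally finite and congruence permutable. Then $\cV$ is $\gQuord$-complete if and only if it is affine complete.
\end{corollary}

\begin{proof}
In a permutable variety every compatible reflexive binary relation is a congruence. So the locally finite case follows from Theorem~\ref{modular}. An arithmetical variety also has a majority term. By (N1), each of its generalized quasiorders is then a conjunction of congruences.
\end{proof}

\section{Non-distributive $\boldsymbol{\gQuord}$-complete varieties}\label{secN}

Our first example rests on an analogue of the Boole--Shannon expansion of Boolean functions. Expansions of this kind are studied as pivotal decompositions in \cite{MT}.

\begin{proposition}\label{expansion}
Let $\cV$ have constants $c_1,\dots,c_k$ and a term $t$ such that
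\[
f(x,\bar y)=t\bigl(x,f(c_1,\bar y),\dots,f(c_k,\bar y)\bigr)\tag{E}
\]
is an identity of $\cV$ for every term $f$. Then $\cV$ is $\gQuord$-complete.
\end{proposition}

\begin{proof}
Let $B\in\cV$ and $b\in B$, and write $c_{k+1}:=b$. The relation
\[
\rho_b:=\{(g(c_1),\dots,g(c_{k+1}))\mid g\in\PP_1(B)\}
\]
is reflexive and compatible. Consider a matrix with $a_{ij}=g_i(c_j)=h_j(c_i)$ for unary polynomials $g_i,h_j$. Put $F(x,y):=t(x,g_1(y),\dots,g_k(y))$. By (E),
\[
F(c_i,c_j)=t(c_i,h_j(c_1),\dots,h_j(c_k))=h_j(c_i)=a_{ij}\qquad(i,j\le k+1).
\]
So the diagonal of the matrix comes from the polynomial $F(x,x)$, and $\rho_b\in\gQuord B$.

Let $f\in\Pol\gQuord B$ and $g\in\trl(f)$. Since $(c_1,\dots,c_k,b)\in\rho_b$, the mapping $g$ agrees with a polynomial at these points. Hence $g(b)=t(b,g(c_1),\dots,g(c_k))$ for every $b$. Thus $f$ itself satisfies (E). By induction on the arity, $f$ is a polynomial.
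\end{proof}

\begin{definition}
Let $A=\{0,1,\infty\}$ and $N=\{0,1\}$. We make $A$ an algebra with the three constants and the operation
\[
t(x,a,b,c):=\begin{cases}
\infty&\text{if }a=\infty,\text{ or }b=\infty,\text{ or }x=c=\infty,\\
c&\text{otherwise, if }x=\infty,\\
b&\text{otherwise, if }x=1\text{ and }c=\infty,\\
a&\text{in all remaining cases.}
\end{cases}
\]
\end{definition}

The algebra consists of a two-element Boolean algebra $N$ attached to the bottom of a two-element lattice. This two-level structure is reminiscent of Polin's non-modular variety \cite{Po}.

\begin{theorem}\label{three}
The variety generated by $A$ is $\gQuord$-complete. It is not congruence modular, and it has subdirectly irreducible members of arbitrarily large cardinality.
\end{theorem}

\begin{proof}
\textsc{Part 1: the term operations.} Write $a\sqsubseteq b$ if $a\in N$ or $b=\infty$. This is a quasiorder. Let $M$ consist of the mappings $g\in\End(\sqsubseteq)$ with
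\[
g(0)\ne g(1)\implies g(\infty)=\infty .
\]
Thus $M$ consists of the constant $\infty$, the mappings with $g(N)\subseteq N$ and $g(\infty)=\infty$, and the mappings into $N$ with $g(0)=g(1)$. It contains the constants. It is a monoid, because a member which separates $0$ and $1$ permutes $N$ and fixes $\infty$.

Let $f\in M^*$ be binary. Then $f$ preserves $\sqsubseteq$. If $f(0,0)\ne f(1,1)$, then some translation $f(\cdot,c)$ or $f(c,\cdot)$ with $c\in N$ separates $0$ and $1$. So $f(\infty,c)=\infty$ or $f(c,\infty)=\infty$, and hence $f(\infty,\infty)=\infty$. By (G3), $M^*$ is a clone.

We check that $t\in M^*$. The first case of the definition shows that $t$ preserves $\sqsubseteq$. Putting $a=\infty$ or $b=\infty$ always gives the value $\infty$. The value distinguishes $x=0$ from $x=1$ only if $c=\infty$, and then $x=\infty$ gives $\infty$. It distinguishes $c=0$ from $c=1$ only if $x=\infty$, and then $c=\infty$ gives $\infty$. So all term operations of $A$ lie in $M^*$.

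For each of the three kinds of $g\in M$ one reads off that
\[
g(x)=t(x,g(0),g(1),g(\infty)).
\]
Thus every $f\in M^*$ satisfies (E). By Proposition~\ref{expansion} the variety is $\gQuord$-complete. By induction on the arity, (E) also shows that every member of $M^*$ is a term operation.

\textsc{Part 2: non-modularity.} Let $L$ be the quotient of $A$ with the classes $N$ and $\{\infty\}$. For a nonempty set $X$, identify an element of $L^X$ with the set of coordinates where it equals $\{\infty\}$. Since the operations preserve $\sqsubseteq$,
\[
E:=\{(a,Y)\in A\times L^X\mid a=\infty\implies Y=X\}
\]
is a subalgebra of $A\times L^X$. Let $\eta$ be the kernel of the first projection. Let $\gamma$ be the congruence whose nontrivial classes are the sets $\{(0,Y),(1,Y)\}$, $Y\subseteq X$. Let $\delta<\gamma$ have these classes only for $Y\ne\emptyset$.

We claim that $\delta$ is a congruence. Apply $f\in M^*$ to elements $(a_l,Y_l)\in E$, and change the $i$-th argument from $(0,Y)$ to $(1,Y)$, where $Y\ne\emptyset$. The two values are $\gamma$-related. If they differ, then
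\[
f(a_1,\dots,a_{i-1},\infty,a_{i+1},\dots)=\infty .
\]
Any $j\in Y$ belongs to $Y_i$ and to all $Y_l$ with $a_l=\infty$. Since $f$ preserves $\sqsubseteq$, it follows that $j$ lies in the common second component of the two values. So they are $\delta$-related, which proves the claim.

The congruences $\eta$ and $\gamma$ intersect trivially, and
\[
(0,\emptyset)\mathrel\eta(0,X)\mathrel\delta(1,X)\mathrel\eta(1,\emptyset).
\]
Hence $\gamma\wedge(\eta\vee\delta)=\gamma\ne\delta=(\gamma\wedge\eta)\vee\delta$, so $\Con E$ is not modular.

\textsc{Part 3: $E/\delta$ is subdirectly irreducible.} Let $\theta>\delta$ be a congruence and $((a,Y),(a',Y'))\in\theta\setminus\delta$. We show that $\theta$ contains the pair $((0,\emptyset),(1,\emptyset))$.

If one of $a,a'$ is $\infty$, then the other is not, and we apply the member of $M$ given by $0,1\mapsto0$ and $\infty\mapsto1$. Let $a,a'\in N$. If $Y=Y'$, then $Y=\emptyset$ and we are done. Otherwise we may assume that $j\in Y\setminus Y'$. The binary operation $m$ with $m(\infty,\infty)=\infty$ and all other values $0$ lies in $M^*$. Applying $m(\cdot,(0,\{j\}))$ gives $(0,\{j\})\mathrel\theta(0,\emptyset)$. The transposition of $0$ and $1$ lies in $M$ and gives $(1,\{j\})\mathrel\theta(1,\emptyset)$. Since $(0,\{j\})\mathrel\delta(1,\{j\})$, the assertion follows.

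Finally $|E/\delta|\ge2^{|X|}$, and $X$ was arbitrary.
\end{proof}

The proof of Theorem~\ref{modular} used the multiplication of a finite field, which is affine in each variable. Over a noncommutative division ring there is no such function.

\begin{theorem}\label{skew}
The variety of left vector spaces over a noncommutative division ring $D$ is $\gQuord$-complete. It is congruence permutable and not congruence distributive.
\end{theorem}

\begin{proof}
The second assertion is well known. Let $B$ be a nonzero vector space, and fix $v\in B\setminus\{0\}$ and $\lambda,\mu\in D$ with $\lambda\mu\ne\mu\lambda$. The unary polynomials of $B$ are the mappings $x\mapsto rx+b$.

Let $\{0,v,\lambda v,\mu v\}\subseteq Z\subseteq B$, and let all rows and columns of $a\colon Z\times Z\to B$ be restrictions of unary polynomials. We claim that
\[
a(x,y)=a(x,0)+a(0,y)-a(0,0).\tag{A}
\]
The difference of the two sides equals both $r_xy$ and $s_yx$ for suitable scalars $r_x,s_y$. Taking $x=y=v$ gives $r_v=s_v=:\kappa$. Taking one argument equal to $v$ gives $r_{\lambda v}=\kappa\lambda$ and $s_{\mu v}=\kappa\mu$. Then $x=\lambda v$, $y=\mu v$ gives $\kappa\lambda\mu=\kappa\mu\lambda$, so $\kappa=0$. Now $r_xv=s_vx=0$ for all $x$. Hence all $r_x$ vanish, which proves (A).

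For finite $Z$, it follows from (A) that the restrictions of the unary polynomials to $Z$ form a generalized quasiorder of $B$. Let $f\in\Pol\gQuord B$. Each translation of $f$ then agrees with a polynomial on every such $Z$. A unary polynomial is determined by its values at $0$ and $v$, so each translation of $f$ is a polynomial. If $f$ is not unary, (A) with $Z=B$ gives
\[
f(x,y,\bar z)=f(x,0,\bar z)+f(0,y,\bar z)-f(0,0,\bar z).
\]
By induction on the arity, $f$ is a polynomial.
\end{proof}

\section{Concluding remarks}\label{secC}

For finite algebras in congruence distributive varieties, Corollaries \ref{closure} and \ref{metric} express the u-closure and all lattices $\gQuord^{(m)}A$ in terms of $\Quord A$. So generalized quasiorders can give new information about a finite algebra only when it has no J\'onsson polynomials. Theorem~\ref{converse} and Example~\ref{poset} show that they then may do so, even for a simple algebra. Theorem~\ref{three} shows that they can determine the polynomials of every member of a non-modular variety.

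We have not classified the non-modular $\gQuord$-complete varieties, nor those which are not locally finite. The following questions remain open here:

- Is every locally finite $\gQuord$-complete variety congruence meet-semidistributive? By Theorem~\ref{skew} local finiteness would be essential.

- Is every $\Quord$-complete variety congruence distributive? Theorem~\ref{modular} gives this only for locally finite modular varieties.

- Does Corollary~\ref{decide} hold without the assumption of modularity?

- Does the conclusion of Theorem~\ref{main} hold throughout some locally finite non-modular variety?

\end{document}
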